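\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\wc}{\rightharpoonup}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\title[A Short Proof of the Weak Inviscid Limit]{A short proof of the weak inviscid limit \\ under local structure function bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Drivas and Nguyen: weak $L^2$ inviscid limits of Navier-Stokes flows solve the Euler equations whenever the interior second-order structure functions obey a uniform power-law bound in the inertial range. The only compactness used is that of $W^{1,1}(0,T)$ in $L^2(0,T)$. The argument needs neither boundary conditions nor an energy inequality, and works on any open set in any dimension. We also clarify the sense in which the limit is Besov regular.
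\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rr^d$, $d\ge 2$, be open, let $0<T<\infty$, and put $\Omega_T:=\Omega\times(0,T)$. We consider the forced Navier-Stokes system
\begin{equation}\label{NS}
\p_t u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\qquad \nabla\cdot u^\nu=0\qquad\text{in }\Omega_T .
\end{equation}
At a solid wall with unit normal $\hat n$ one usually prescribes the no-slip condition $u^\nu=0$, or else the Navier-friction conditions $u^\nu\cdot\hat n=0$ and $2(D(u^\nu)\hat n)_\tau+\alpha^\nu u^\nu_\tau=0$. Here $D$ is the symmetric gradient, the subscript $\tau$ marks tangential components, and $\alpha^\nu>0$.

Given $\nu\ge0$ and $f^\nu\in L^2(\Omega_T)$, we call $u^\nu\in L^2(\Omega_T)$ a \emph{distributional solution} of \eqref{NS} if $\nabla\cdot u^\nu=0$ in distributions and
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\big(u^\nu\cdot\p_t\varphi+u^\nu\otimes u^\nu:\nabla\varphi+\nu\, u^\nu\cdot\Delta\varphi+f^\nu\cdot\varphi\big)\,dxdt=0
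\end{equation}
whenever $\varphi\in C_c^\infty(\Omega_T)$ is solenoidal. For $\nu=0$ this is the definition of a \emph{weak Euler solution} used in \cite{CV18,DN19}. Leray--Hopf solutions (see \cite{L34,H51,IS11}) with either boundary condition are distributional solutions. Indeed, for such $\varphi$ the boundary integral in their weak formulation vanishes, and $\int\nabla u^\nu:\nabla\varphi=2\int D(u^\nu):D(\varphi)=-\int u^\nu\cdot\Delta\varphi$.

With no-slip walls, convergence of $u^\nu$ to a smooth Euler flow is decided by the dissipation in a thin boundary layer \cite{K84}. Convergence to a weak Euler solution can instead be obtained from hypotheses of Kolmogorov type, as Chen and Glimm \cite{CG12} showed in the absence of walls. Constantin and Vicol \cite{CV18} found that on bounded domains interior hypotheses suffice. They require either local enstrophy bounds (in 2D), or a local structure function bound together with weak convergence of $u^\nu(t)$ for almost every $t$ (in 3D). Drivas and Nguyen \cite{DN19} proved that the assumption on time slices can be dropped. Further interior criteria in 2D appear in \cite{CLLV19,SWW24,BLL26}, and \cite{SW26} treats the inviscid Leray-$\alpha$ model with the assumption on time slices retained. Our purpose is to give a direct proof of the theorem of \cite{DN19}.

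Write $\delta_rv(x,t):=v(x+r,t)-v(x,t)$ and, for open $U\Subset\Omega$, $U_r:=U\cap(U-r)$. Besov regularity of order $\sigma\in(0,1)$ for $v\in L^2(U\times(0,T))$ can be measured in two ways:
\begin{align}
v\in\widetilde L^2(0,T;B_2^{\sigma,\infty}(U))\quad&\text{if}\quad \sup_{r\ne0}\int_0^T|r|^{-2\sigma}\|\delta_rv(t)\|_{L^2(U_r)}^2\,dt<\infty,\label{outside}\\
v\in L^2(0,T;B_2^{\sigma,\infty}(U))\quad&\text{if}\quad \int_0^T\sup_{r\ne0}\,|r|^{-2\sigma}\|\delta_rv(t)\|_{L^2(U_r)}^2\,dt<\infty.\label{inside}
\end{align}
The first space is of Chemin--Lerner type \cite{CL95}. We prove the following.

\begin{thm}\label{theorem}
Let $\Omega\subset\Rr^d$, $d\ge2$, be any open set. Let $u_n$ be distributional solutions of \eqref{NS} with viscosities $\nu_n\to0$ and forces $f_n\wc f$ in $L^2(\Omega_T)$. Suppose that to each open $U\Subset\Omega$ there correspond $C_U>0$ and $\zeta_2=\zeta_2(U)\in(0,2)$, independent of $n$, such that
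\begin{equation}\label{SF}
\int_0^T\!\!\int_U|\delta_ru_n|^2\,dxdt\le C_U|r|^{\zeta_2}\qquad\text{whenever}\quad \eta_n:=\nu_n^{1/(2-\zeta_2)}\le|r|<\dist(U,\p\Omega).
\end{equation}
If a subsequence of $u_n$ converges weakly in $L^2(\Omega_T)$ to $u$, then $u$ is a weak Euler solution with force $f$. Furthermore, for each open $U\Subset\Omega$,
\begin{equation}\label{SFE}
\int_0^T\!\!\int_U|\delta_ru|^2\,dxdt\le C_U|r|^{\zeta_2}\qquad\text{whenever}\quad |r|<\dist(U,\p\Omega),
\end{equation}
and $u$ belongs to $\widetilde L^2(0,T;B_2^{\zeta_2/2,\infty}(U))$ and to $L^2(0,T;B_2^{\sigma,\infty}(U))$ for all $0<\sigma<\zeta_2/2$.
\end{thm}

Theorem 1 of \cite{DN19} is the case in which $d=2,3$, the domain is bounded and $C^2$, and the $u_n$ are Leray--Hopf solutions with no-slip or Navier-friction conditions and data bounded in $L^2(\Omega)$. One point needs care. In \cite{DN19} the regularity of the limit is written $u\in L^2(0,T;B_2^{\zeta_2/2,\infty}(U))$. What is established there is the inequality \eqref{SFE}, that is, regularity in the sense \eqref{outside}, and this is the sense in which we prove it. Read in the sense \eqref{inside}, the assertion is false at the endpoint exponent:

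\begin{prop}\label{prop}
Let $\Omega\subset\Rr^d$, $d\ge 2$, be a bounded $C^2$ domain and let $\zeta_2\in(0,2)$. There are solutions $u_n\in C_c^\infty(\Omega_T)$ of \eqref{NS}, with $\nu_n\to0$ and uniformly convergent forces, which satisfy \eqref{SF} with exponent $\zeta_2$ on every $U\Subset\Omega$ and converge uniformly to a field $u$ such that $u\notin L^2(0,T;B_2^{\zeta_2/2,\infty}(V))$ for some ball $V\Subset\Omega$.
\end{prop}

These $u_n$ are Leray--Hopf solutions with zero initial data for both boundary conditions. The proposition plays no part in the proof of Theorem \ref{theorem}.

The difficulty in Theorem \ref{theorem} is that \eqref{SF} says nothing about oscillations in time, and the equation controls these only against solenoidal test fields. Our proof makes do with that control. The coarse-grained vorticity at a point \emph{is} the velocity tested against a solenoidal field, so it converges strongly. Up to a gradient, the nonlinear term is vorticity times velocity, so weak convergence of the other factor is enough.

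These ingredients are not new. The annular mollifier, and the reduction to a fixed coarse-graining scale, are taken from the 3D argument of \cite{CV18}. The 2D argument of that paper pairs a strongly convergent vorticity with a weakly convergent velocity, and compactness of the vorticity in time is also a step in \cite{DN19}. Regularizing in space and putting the nonlinearity in rotational form is a compensated compactness device that goes back to Lions and Masmoudi \cite{LM99} for the incompressible limit. It is familiar for rotating fluids; see \cite{GSR06} and \cite[\S4.3]{FG19}. Our contribution is to observe that this device and the annular mollifier together prove the whole theorem.

\section{Proof of Theorem \ref{theorem}}

We relabel so that $u_n\wc u$ in $L^2(\Omega_T)$. Weakly convergent sequences are bounded, so $\|u_n\|_{L^2(\Omega_T)}$, $\|u\|_{L^2(\Omega_T)}$ and $\|f_n\|_{L^2(\Omega_T)}$ are at most some $M$. Fix a solenoidal $\varphi\in C_c^\infty(\Omega_T)$ and an open $U\Subset\Omega$ such that $\varphi$ is supported in $Q:=U\times(0,T)$. The divergence constraint and the linear terms of \eqref{weak} pass to the limit. Thus $u$ is a weak Euler solution once we show that
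\begin{equation}\label{goal}
N(u_n)\to N(u),\qquad\text{where}\quad N(v):=\int_Q v\otimes v:\nabla\varphi\,dxdt .
\end{equation}

For $0<\ell<\dist(U,\p\Omega)$, choose a smooth $G_\ell\ge0$ of integral one, supported in the annulus $\{\ell/2\le|r|\le\ell\}$. For $v\in L^2(\Omega_T)$ define on $Q$ the coarse-grained velocity and vorticity
\[
\bar v(x,t):=\int G_\ell(r)\,v(x+r,t)\,dr,\qquad \bar\om^{ij}[v]:=\p_i\bar v^j-\p_j\bar v^i .
\]
By Minkowski's inequality $\|\bar v\|_{L^2(Q)}\le\|v\|_{L^2(\Omega_T)}$. In particular $\bar u_n\wc\bar u$ in $L^2(Q)$.

\begin{lemma}\label{lemma1}
For fixed $\ell$, $i$ and $j$, we have $\bar\om^{ij}[u_n]\to\bar\om^{ij}[u]$ strongly in $L^2(Q)$.
\end{lemma}

\begin{proof}
Fix $x\in U$. Differentiation under the integral sign gives
\begin{equation}\label{pairing}
\bar\om^{ij}[v](x,t)=\int_\Omega v(y,t)\cdot\psi_x(y)\,dy,\qquad \psi_x(y):=(e_i\,\p_jG_\ell-e_j\,\p_iG_\ell)(y-x).
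\end{equation}
The field $\psi_x$ lies in $C_c^\infty(\Omega)$ and is solenoidal. We may therefore test \eqref{weak} with $\theta(t)\psi_x(y)$, $\theta\in C_c^\infty(0,T)$, and obtain
\[
\frac{d}{dt}\,\bar\om^{ij}[u_n](x,t)=\int_\Omega\big(u_n\otimes u_n:\nabla\psi_x+\nu_n\,u_n\cdot\Delta\psi_x+f_n\cdot\psi_x\big)\,dy
\]
in distributions on $(0,T)$. The $L^1(0,T)$ norm of the right side is at most $C(M^2+\nu_nM+M)$, where $C$ depends only on $G_\ell$ and $T$. With \eqref{pairing}, this shows that $\bar\om^{ij}[u_n](x,\cdot)$ is bounded in $W^{1,1}(0,T)$, uniformly in $n$ and $x$. By \eqref{pairing} again, it converges weakly in $L^2(0,T)$ to $\bar\om^{ij}[u](x,\cdot)$. The embedding $W^{1,1}(0,T)\subset L^2(0,T)$ is compact \cite[Theorem 8.8]{B11}, so
\[
\int_0^T\big|\bar\om^{ij}[u_n]-\bar\om^{ij}[u]\big|^2(x,t)\,dt\to0\qquad\text{for each }x\in U .
\]
These integrals are bounded uniformly in $n$ and $x$, and dominated convergence on $U$ finishes the proof.
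\end{proof}

\begin{lemma}\label{lemma2}
For fixed $\ell$, we have $N(\bar u_n)\to N(\bar u)$.
\end{lemma}

\begin{proof}
Let $v$ be $u_n$ or $u$. For almost every $t$, the field $\bar v(\cdot,t)$ is smooth and solenoidal in $U$. Summing over repeated indices, we have
\begin{equation}\label{lamb}
N(\bar v)=-\int_Q(\p_j\bar v^i)\,\bar v^j\varphi^i\,dxdt=\int_Q\bar\om^{ij}[v]\,\bar v^j\varphi^i\,dxdt .
\end{equation}
The second equality holds because the added term $(\p_i\bar v^j)\bar v^j\varphi^i=\nabla\cdot(\tfrac12|\bar v|^2\varphi)$ has integral zero. In the last integral of \eqref{lamb} with $v=u_n$, the vorticity converges strongly in $L^2(Q)$ by Lemma \ref{lemma1}, the velocity converges weakly in $L^2(Q)$, and $\varphi$ is bounded. The claim follows.
\end{proof}

We now remove the coarse-graining. As soon as $\eta_n\le\ell/2$, the bound \eqref{SF} holds on the support of $G_\ell$, and Jensen's inequality gives
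\begin{equation}\label{small}
\|\bar u_n-u_n\|_{L^2(Q)}^2\le\int G_\ell(r)\,\|\delta_ru_n\|_{L^2(Q)}^2\,dr\le C_U\,\ell^{\zeta_2}.
\end{equation}
For $v=u_n$ or $u$, Cauchy--Schwarz gives $|N(\bar v)-N(v)|\le 2M\|\nabla\varphi\|_{L^\infty}\|\bar v-v\|_{L^2(Q)}$. Hence, by Lemma \ref{lemma2},
\[
\limsup_{n\to\infty}|N(u_n)-N(u)|\le2M\|\nabla\varphi\|_{L^\infty}\Big(C_U^{1/2}\ell^{\zeta_2/2}+\|\bar u-u\|_{L^2(Q)}\Big).
\]
The right side tends to zero with $\ell$, since translations are continuous in $L^2$. This proves \eqref{goal}.

For the regularity, let $U\Subset\Omega$ be any open set and fix $0<|r|<\dist(U,\p\Omega)$. Then \eqref{SF} applies for all large $n$, and $\delta_ru_n\wc\delta_ru$ in $L^2(U\times(0,T))$. Weak lower semicontinuity of the norm yields \eqref{SFE}, as in \cite{DN19}. Larger increments obey the trivial bound $\int_0^T\|\delta_ru\|^2_{L^2(U_r)}dt\le4M^2$, so \eqref{outside} holds with $\sigma=\zeta_2/2$. That \eqref{SFE} also gives \eqref{inside} for $\sigma<\zeta_2/2$ is a general fact about functions, proved in Lemma \ref{embed}. \qed

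\begin{rem}
For Leray--Hopf solutions on a bounded $C^2$ domain with data bounded in $L^2(\Omega)$, the energy inequality bounds $u_n$ in $L^\infty(0,T;H)$, where $H$ is the space of solenoidal $L^2$ fields with zero normal trace. Closed balls of this space are convex and closed in $L^2(\Omega_T)$, so $u\in L^\infty(0,T;H)$ as well. Also, the proof of \eqref{goal} does not require $\varphi$ to vanish near $t=0$. If $u_n(0)\wc u_0$, the limit therefore satisfies the weak formulation with initial datum $u_0$.
\end{rem}

\begin{rem}\label{serrin}
In the generality of Theorem \ref{theorem}, the velocities need not converge strongly, nor weakly on almost every time slice. Take $\Omega$ bounded and a nonconstant harmonic polynomial $h$. Serrin's potential flows $u_n=\sin(nt)\nabla h$ (cf.\ \cite{S62}) solve \eqref{NS} with zero force for any viscosity and satisfy \eqref{SF}. They converge weakly to zero in $L^2(\Omega_T)$, but in neither of the stronger senses.
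\end{rem}

\section{Proof of Proposition \ref{prop}}

\begin{proof}
We excite one dyadic frequency at a time. Put $s:=\zeta_2/2\in(0,1)$. Constants $C$ below do not depend on $k$, $n$ or $r$.
\vspace{2mm}

\noindent\textbf{Step 1: the solutions.} Take a ball $V\Subset\Omega$ and $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $V$. For $k\ge1$ define the solenoidal fields
\[
w_k:=2^{-k}(e_2\,\p_1-e_1\,\p_2)\big(\chi(x)\sin(2^kx_1)\big).
\]
Then $|\nabla^mw_k|\le C2^{mk}$ for $m=0,1,2$. Moreover $|w_k^1|\le C2^{-k}$ and $|\p_2w_k|\le C$, so that $w_k\cdot\nabla w_k=w_k^1\p_1w_k+w_k^2\p_2w_k$ is bounded uniformly in $k$. Let $I_k:=(T/(k+1),T/k)$. Rescaling a fixed bump function gives $\theta_k\in C_c^\infty(I_k)$ with $\int\theta_k^2\,dt=1$, $|\theta_k|\le Ck$ and $|\theta_k'|\le Ck^3$. Set
\[
u_n:=\sum_{k=1}^n2^{-ks}\theta_k(t)w_k(x),\qquad\nu_n:=4^{-n},\qquad f_n:=\p_tu_n+u_n\cdot\nabla u_n-\nu_n\Delta u_n .
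\]
Then $u_n\in C_c^\infty(\Omega_T)$ solves \eqref{NS} with zero pressure, and converges uniformly to the sum $u$ of the series. Because the $I_k$ are disjoint,
\[
\p_tu_n+u_n\cdot\nabla u_n=\sum_{k=1}^n\big(2^{-ks}\theta_k'\,w_k+4^{-ks}\theta_k^2\,w_k\cdot\nabla w_k\big).
\]
The $k$th term is bounded by $Ck^32^{-ks}$, and $|\nu_n\Delta u_n|\le Cn2^{-ns}$. Hence $f_n$ converges uniformly.
\vspace{2mm}

\noindent\textbf{Step 2: the increments.} Extend all fields by zero outside $\Omega$. For every $r\ne 0$, splitting the sum at $2^k|r|=1$ gives
\[
\int_0^T\|\delta_ru_n\|_{L^2(\Rr^d)}^2\,dt=\sum_{k=1}^n4^{-ks}\|\delta_rw_k\|_{L^2(\Rr^d)}^2\le C\sum_{k\ge1}4^{-ks}\min\{1,4^k|r|^2\}\le C|r|^{2s},
\]
which implies \eqref{SF}. On the other hand, $w_k=\cos(2^kx_1)e_2$ on $V$. For $r_k:=\pi2^{-k}e_1$ we thus have $\delta_{r_k}w_k=-2w_k$ on $V_{r_k}$, and so
\[
\int_{I_k}\sup_{r\ne0}\,|r|^{-2s}\|\delta_ru(t)\|^2_{L^2(V_r)}\,dt\ \ge\ 4\pi^{-2s}\int_{V_{r_k}}\cos^2(2^kx_1)\,dx\ \longrightarrow\ 2\pi^{-2s}|V|>0
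\]
as $k\to\infty$. The sum over $k$ diverges, so \eqref{inside} fails on $V$ for $\sigma=s$.
\end{proof}

\section{Discussion}

The proof in \cite{DN19} has five stages. The energy inequality, with a boundary curvature term in the Navier case, extends \eqref{SF} below the dissipation scale. Besov embeddings then give higher integrability of the velocity. The Aubin--Lions lemma makes the vorticity compact in a negative Sobolev space. The velocity is recovered from its vorticity on time slices. Finally the 3D theorem of \cite{CV18}, whose proof uses a commutator identity, is invoked. In the argument above the first four stages give way to Lemma \ref{lemma1}, which concerns scalar functions of one variable, and the fifth gives way to \eqref{lamb} and \eqref{small}.

The saving comes from not proving that the velocity is compact in time. By Remark \ref{serrin}, any proof that does so must bring in information from the boundary. This includes an application of the Aubin--Lions or Arzel\`a--Ascoli theorem directly to $u_n$, where the information is the density of compactly supported solenoidal fields in $H$. In \cite{DN19} it is the vanishing of curl-free elements of $H$, a property that depends on the topology of $\Omega$ (consider $x^\perp/|x|^2$ on a planar annulus). No such input is needed here.

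Lemmas \ref{lemma1} and \ref{lemma2} do not use \eqref{SF}. They hold for every weakly convergent vanishing viscosity sequence with forces bounded in $L^2(\Omega_T)$. Oscillation in time at a fixed length scale therefore never obstructs the weak inviscid limit; only energy escaping to arbitrarily small length scales can do so. In particular, as in \cite{CV18}, the limit still solves the Euler equations if $|r|^{\zeta_2}$ is replaced by any modulus of continuity and $\eta_n$ by any sequence tending to zero.

\appendix
\section{The order of supremum and time integral}

The following lemma is of a standard kind; compare \cite{E95} for ensemble averages.

\begin{lemma}\label{embed}
If $u\in L^2(\Omega_T)$ satisfies \eqref{SFE} on an open set $U\Subset\Omega$, then $u\in L^2(0,T;B_2^{\sigma,\infty}(U))$ for all $0<\sigma<\zeta_2/2$.
\end{lemma}

\begin{proof}
Let $\rho:=\min\{1,\dist(U,\p\Omega)\}$, and put $g(h,t):=\|\delta_hu(t)\|^2_{L^2(U)}$ for $|h|<\rho$. Suppose that $0<|r|<\rho$ and $|h-r/2|<|r|/2$. Then $|h|<|r|$ and $|h-r|<|r|$. For $x\in U_r$ both $x$ and $x+r$ lie in $U$, and $\delta_ru(x)=\delta_hu(x)-\delta_{h-r}u(x+r)$. Hence $\|\delta_ru(t)\|^2_{L^2(U_r)}\le2g(h,t)+2g(h-r,t)$. Averaging over these $h$, we get
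\[
|r|^{-2\sigma}\|\delta_ru(t)\|_{L^2(U_r)}^2\le\frac{C_d}{|r|^{d+2\sigma}}\int_{|h|<|r|}g(h,t)\,dh\le C_d\int_{|h|<\rho}\frac{g(h,t)}{|h|^{d+2\sigma}}\,dh .
\]
The last expression does not depend on $r$. By \eqref{SFE} its time integral is at most $C_dC_U\int_{|h|<\rho}|h|^{\zeta_2-2\sigma-d}\,dh$, which is finite. For $|r|\ge\rho$ the left side is at most $4\rho^{-2\sigma}\|u(t)\|^2_{L^2(U)}$, which is also integrable in time.
\end{proof}

\end{document}
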